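\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\UG}{U}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}

\title{\bf Unitary designs of maximal strength\\ from a single orbit of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bannai, Nakahara, Zhao and Zhu showed that an orbit $GU_0G$ of a unitary $t$-group $G\subset\UG(d)$ can be made an exact unitary $(t+1)$-design when only one invariant polynomial has to vanish at $U_0$. For $d\ge3$ this reaches strength $4$, in a few dimensions. We give a representation-theoretic condition under which many invariant polynomials, of different degrees, have a common zero. It follows that for every $n\ge2600$ a single orbit $\Cl_nU_0\Cl_n$ of the $n$-qubit Clifford group is an exact unitary $7$-design. This strength is the largest possible for any finite group in any dimension $d\ge3$. For the same $n$, the largest strength of a Clifford orbit in complex projective space is also $7$. For general $t$ and large $n$, the least number of Clifford orbits whose union is an unweighted unitary $t$-design is $2^{\Theta(t^2)}$.
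\end{abstract}

\section{Introduction}

A design is a finite set that replaces a continuous space in all integrals of low degree. The model case is that of spherical designs \cite{DGS}. Unitary $t$-designs play the same role for the group $\UG(d)$, and we follow Roy and Scott \cite{RS} for their basic theory. In quantum information they stand in for Haar random operations. Exactness matters when a design is used many times in one protocol, as in higher-order randomized benchmarking \cite{Nak}.

The most symmetric unitary $t$-designs are subgroups, called unitary $t$-groups. The Clifford group $\Cl_n\subset\UG(2^n)$ is a unitary $3$-group \cite{Webb,Zhu}, but there is no unitary $4$-group for $d\ge3$ \cite{GT,BNRT}. The next candidates are the orbits $GU_0G$ of $G\times G$, where $G$ is finite. Let $\chi$ be the natural representation and put $(\chi^t,\chi^t)_G=\int_G|\Tr g|^{2t}\dd g$. Bannai, Nakahara, Zhao and Zhu \cite[Theorem 1]{BNZZ} proved that some orbit of a unitary $t$-group is a $(t+1)$-design if
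\begin{equation}\label{eq:old}
(\chi^{t+1},\chi^{t+1})_G=(\chi^{t+1},\chi^{t+1})_{\UG(d)}+1 .
\end{equation}
Their examples with $t=3$ have $d=4,6,12$. Under \eqref{eq:old} there is one equation for $U_0$, and the intermediate value theorem solves it. Nakata et al.\ \cite{Nak} found a $4$-design $\Cl_2U_0\Cl_2$ numerically. They asked whether such a construction works for higher strength and more qubits. To our knowledge, for $d\ge3$ single orbits of strength $4$ were known in only finitely many dimensions, and none of strength $6$ or $7$ was known.

Exact designs of every strength are available if one gives up the orbit structure. They exist by \cite{SZ}, and an inductive construction is given in \cite{BNOZ,Nak}. Products of several finite groups are studied in \cite{KKSZ}. Recently Du, Cheng and Ma \cite{DCM} obtained exact designs with shallow circuits by reweighting approximate ones. Those designs are weighted, and their sampling procedure takes exponential classical time.

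In this paper we determine how strong a single orbit can be. This requires solving many equations at once. Let $T_{a,b}$ be the space of traceless tensors in $(\mathbb C^d)^{\otimes a}\otimes(\overline{\mathbb C^d})^{\otimes b}$. Let $D_t(G)$ be the least dimension of a non-zero $G$-invariant subspace of any $T_{a,b}$ with $1\le a+b\le t$.

\begin{theorem}\label{thm:main}
Let $G$ be a finite subgroup and $H$ a closed subgroup of $\UG(d)$. Let $M$ be the larger of $(\chi^t,\chi^t)_G$ and $(\chi^t,\chi^t)_H$. Suppose that
\[
D_t(G)\ \ge\ D_0:=(4t)!\,(16M)^{16t+4}.
\]
Then the $G\times H$-invariant polynomials in $\Hom(\UG(d),t,t)$ with integral $0$ have a common zero $U_0\in\UG(d)$. If $H$ is finite, for instance if $H=G$, then $GU_0H$ is a unitary $t$-design.
\end{theorem}

Like \eqref{eq:old}, the hypothesis can be read off from characters. It allows a large number of invariants and a gain of several degrees. It does force $d$ to be large, so it does not cover the small examples of \cite{BNZZ}. Our main application is the following.

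\begin{theorem}\label{thm:seven}
For every $n\ge2600$ there is $U_0\in\UG(2^n)$ such that $\Cl_nU_0\Cl_n$ is a unitary $7$-design. The largest strength of an orbit $GUG$, over all $d\ge3$, all finite $G\subset\UG(d)$ and all $U\in\UG(d)$, is exactly $7$.
\end{theorem}

The upper bound follows from \cite{GT,BNRT} and the inequality $t_2\le2t_1+1$ between the strengths of two orbits \cite[Theorem 2]{BNZZ}. What is new is that it is attained. In particular the question of \cite{Nak} has a positive answer for all large $n$.

Zhu, Kueng, Grassl and Gross \cite{ZKGG} found Clifford orbits that are complex projective $4$-designs, and asked for the largest possible strength. Bannai, Oura and Zhao \cite{BOZ} showed that these orbits are $5$-designs. Theorem~\ref{thm:main} settles this question too for large $n$.

\begin{corollary}\label{cor:proj}
For every $n\ge2600$, the largest strength of an orbit of $\Cl_n$ as a complex projective design is exactly $7$.
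\end{corollary}

Beyond strength $7$ several orbits are needed, but their number need not grow with $n$.

\begin{theorem}\label{thm:union}
For $n\ge t+6$, let $K(n,t)$ be the least number of orbits $\Cl_nU\Cl_n$ whose union is a unitary $t$-design. Then, uniformly in $n$,
\[
2^{t^2/4-O(t\log t)}\ \le\ K(n,t)\ \le\ 2^{O(t^2)} .
\]
\end{theorem}

For weighted projective designs, a bound independent of $n$ is due to Gross, Nezami and Walter \cite[Section 6]{GNW}. The designs in Theorem~\ref{thm:union} are unitary and have equal weights.

To prove Theorem~\ref{thm:main} we show that the gradients of the invariants are uniformly independent on a small ball around a random point. Newton's flow then reaches a common zero inside that ball. The first step adapts an idea from Gaussian analysis: small tensor contractions make the Gram matrix of gradients nearly constant \cite{NO}. Moving points along gradients to obtain exact designs appears in \cite{BRV}.

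\section{Unitary $t$-designs and invariant polynomials}

We write $\E$ for the normalized Haar integral and $\|\cdot\|_2$ for the $L^2$ norm. For vectors, tensors and matrices, $\|\cdot\|$ is the Euclidean (Hilbert--Schmidt) norm. The space $\Hom(\UG(d),t,t)$ consists of the polynomial functions of bidegree $(t,t)$ in the entries of $U$ and $\overline U$. We abbreviate it to $\Hom_d(t)$. It contains $\Hom_d(t-1)$.

\begin{definition}
A finite set $X\subset\UG(d)$ is a \emph{unitary $t$-design} if the average of $f$ over $X$ equals $\E f$ for every $f\in\Hom_d(t)$. The largest such $t$ is its \emph{strength}. Complex projective designs are defined in the same way, with polynomials of bidegree $(t,t)$ in a unit vector.
\end{definition}

Let $\rho(U)=U^{\otimes a}\otimes\overline U^{\otimes b}$ act on $V_{a,b}=(\mathbb C^d)^{\otimes a}\otimes(\overline{\mathbb C^d})^{\otimes b}$. We call the two kinds of tensor factors positive and negative \emph{legs}. A tensor is \emph{traceless} if every contraction of a positive leg with a negative leg annihilates it.

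The irreducible representations $\rho_\mu$ of $\UG(d)$ are indexed by non-increasing integer sequences $\mu$. Those in $V_{k,k}$ are the ones with $\sum_i\mu_i=0$ and $\mu_+\le k$, where $\mu_+$ is the sum of the positive entries. Their matrix coefficients span $\Hom_d(k)$ \cite{RS}. For $\mu_+=k$ we fix a copy $V_\mu\subset V_{k,k}$. It lies in $T_{k,k}$, because $\rho_\mu$ does not occur in $V_{k-1,k-1}$.

Give $\UG(d)$ the bi-invariant metric defined by $\|\cdot\|$. For $X\in\mathfrak u(d)$ put $Xf(U)=\frac{\mathrm d}{\mathrm d\tau}f(Ue^{\tau X})|_{\tau=0}$, and extend this complex linearly in $X$. Let $(X_a)$ be an orthonormal basis of $\mathfrak u(d)$. The Casimir operator $-\sum_aX_a^2$ acts on the coefficients of $\rho_\mu$ by $\sum_i\mu_i(\mu_i+d+1-2i)$. If $\mu_+=k$, this lies between $2k(d-k+1)$ and $2k(d+k-1)$. Hence, for $f\in\Hom_d(k)$ and $k\le d$,
\begin{equation}\label{eq:cas}
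2d\,\|f-\E f\|_2^2\ \le\ \sum_a\|X_af\|_2^2\ \le\ 4kd\,\|f\|_2^2 .
\end{equation}
For all $k$, all $f\in\Hom_d(k)$ and all complex matrices $X$ we also have
\begin{equation}\label{eq:sup}
\|f\|_\infty\le d^{2k}\|f\|_2,\qquad \|Xf\|_2\le2k\|X\|_{\rm op}\|f\|_2 .
\end{equation}
The first bound holds because $\Hom_d(k)$ is translation invariant and has dimension at most $d^{4k}$. The second holds because $X$ acts on $V_{k,k}$ as a sum of $2k$ operators of norm $\|X\|_{\rm op}$.

Let $G,H,M$ be as defined in Theorem~\ref{thm:main}. Let $\cF$ be the space of real $f\in\Hom_d(t)$ with $\E f=0$ and $f(gUh)=f(U)$ for all $g\in G$, $h\in H$. By Schur orthogonality, its complexification has the orthonormal basis
\begin{equation}\label{eq:basis}
\sqrt{\dim V_\mu}\ \langle v,\rho(U)w\rangle\qquad(1\le\mu_+\le t),
\end{equation}
where $v$ and $w$ run over orthonormal bases of the fixed spaces $V_\mu^G$ and $V_\mu^H$. Since $\sum_\mu\dim V_\mu^G\le\dim V_{t,t}^G=(\chi^t,\chi^t)_G$, and likewise for $H$, we have
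\[
m:=\dim\cF\le M^2 .
\]
Fix a real orthonormal basis $F=(f_1,\dots,f_m)$ of $\cF$, so that $\E\|F\|^2=m$.

\begin{lemma}\label{lem:orbit}
Suppose $\sum_{j=1}^KF(U_j)=0$. Then for every $p\in\Hom_d(t)$, the average of $p(gU_jh)$ over $g\in G$, $h\in H$ and $1\le j\le K$ is $\E p$.
\end{lemma}

\begin{proof}
We may take $p$ real. Then $U\mapsto\int_G\int_Hp(gUh)\dd h\dd g-\E p$ belongs to $\cF$.
\end{proof}

The Clifford group $\Cl_n$ is the finite group generated by the Hadamard gates $\mathsf H_j$, the phase gates $\mathsf S_j=\operatorname{diag}(1,i)$ and the controlled-$Z$ gates on $n$ qubits. We use that it is a unitary $3$-group \cite{Webb,Zhu}, and the following result of \cite{GNW}. For $n\ge t-1$ the commutant of $\{g^{\otimes t}:g\in\Cl_n\}$ has an explicit basis of $0$--$1$ matrices, and its dimension is
\begin{equation}\label{eq:gnw}
(\chi^t,\chi^t)_{\Cl_n}=\prod_{j=0}^{t-2}(2^j+1).
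\end{equation}

\section{Proofs}

Throughout this section $d\ge32t^2$ and $D=D_t(G)$. Note that $D\le d$, since $T_{1,0}=\mathbb C^d$. So $d\ge32t^2$ holds under the hypothesis of Theorem~\ref{thm:main}, as it does when $d=2^n$ and $n\ge t+6$.

\begin{lemma}\label{lem:flat}
Let $v\in T_{k,k}$ be fixed by $G$, with $k\le t$ and $\|v\|\le1$. Divide its legs into two non-empty sets and regard $v$ as a matrix accordingly. This matrix has operator norm at most $D^{-1/2}$.
\end{lemma}

\begin{proof}
The smaller set has $a$ positive and $b$ negative legs, with $1\le a+b\le t$. The partial trace of $vv^\dagger$ over the other set is a positive semidefinite operator on $V_{a,b}$ of trace at most $1$. It commutes with $G$, and its range lies in $T_{a,b}$. Each non-zero eigenvalue therefore has multiplicity at least $D$, and so is at most $1/D$. These eigenvalues are the squares of the non-zero singular values of the matrix.
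\end{proof}

For $v,w\in T_{k,k}$ put $f_{v,w}(U)=d^k\langle v,\rho(U)w\rangle$. The complex conjugate of $f_{v,w}$ has the same form: one conjugates $v$ and $w$ and exchanges their positive and negative legs. This operation preserves norms and $G$-invariance. We next show that such functions nearly satisfy Wick's formula. Only the vectors $v$ need to be invariant, which will let us apply the formula to derivatives.

\begin{proposition}\label{prop:wick}
For $i=1,\dots,4$ let $\phi_i=f_{v_i,w_i}$, where $v_i,w_i\in T_{k_i,k_i}$ have norm at most $1$ and $1\le k_i\le t$.
\begin{enumerate}
\item[(a)] $|\E\,\phi_1\phi_2\phi_3\phi_4|\le2\,(4t)!$.
\item[(b)] If $D\ge2$ and every $v_i$ is fixed by $G$, then, with $c_{ij}=\E\,\phi_i\phi_j$,
\[
\bigl|\E\,\phi_1\phi_2\phi_3\phi_4-c_{12}c_{34}-c_{13}c_{24}-c_{14}c_{23}\bigr|\le\frac{23\,t^2(4t)!}{D}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
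We use the Weingarten expansion \cite{CS}. Let $N=\sum_ik_i\le4t$. For $\sigma\in S_N$, let $e_\sigma\in V_{N,N}$ be the tensor that joins the $j$-th positive leg to the $\sigma(j)$-th negative leg by a Kronecker delta, for every $j$. By Schur--Weyl duality, $\E\rho(U)$ is the orthogonal projection onto the span of the $e_\sigma$. Their Gram matrix is $d^N(I+Z)$, where $Z$ has non-negative entries and row sums
\[
\eta=\prod_{j=1}^{N-1}(1+j/d)-1\le e^{N^2/(2d)}-1 .
\]
As $N^2/(2d)\le1/4$, the absolute row sums of $(I+Z)^{-1}-I$ are at most $\eta/(1-\eta)\le N^2/d$. With $A_\sigma=\langle\bigotimes_iv_i,e_\sigma\rangle$ and $B_\sigma=\langle e_\sigma,\bigotimes_iw_i\rangle$ we have
\[
\E\,\phi_1\phi_2\phi_3\phi_4=\sum_{\sigma,\pi}A_\sigma\,\bigl((I+Z)^{-1}\bigr)_{\sigma\pi}\,B_\pi .
\]

Each $\sigma$ defines a multigraph on $\{1,2,3,4\}$ whose edges are the joined pairs of legs. If it has a loop, then $A_\sigma=B_\sigma=0$ because the tensors are traceless. Otherwise, let $v_i\star v_j$ be the contraction of $v_i$ and $v_j$ along all edges between $i$ and $j$. This is a product of two matrices, so $\|v_i\star v_j\|\le1$. By Cauchy--Schwarz,
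\begin{equation}\label{eq:net}
|A_\sigma|\le\|v_1\star v_2\|\,\|v_3\star v_4\|\le1 ,
\end{equation}
and similarly $|B_\sigma|\le1$. Hence
\begin{equation}\label{eq:diag}
\Bigl|\E\,\phi_1\phi_2\phi_3\phi_4-\sum_\sigma A_\sigma B_\sigma\Bigr|\le\frac{N!\,N^2}{d}\le\frac{16t^2(4t)!}{d}.
\end{equation}
This proves (a).

For (b) we may assume that all $v_i\ne0$. Then $2k_i>t$, since otherwise $v_i$ would give $D=1$. Consider a connected graph without loops. It is not a star, because the centre would have more than $3t$ legs. Every other connected graph on four vertices has a perfect matching, say $\{1,2\},\{3,4\}$. By connectedness, one of $v_1,v_2$ has both a leg joined to its partner and a leg joined elsewhere. Lemma~\ref{lem:flat} then gives $\|v_1\star v_2\|\le D^{-1/2}$. The same holds for $v_3\star v_4$. By \eqref{eq:net}, the connected graphs contribute at most $(4t)!/D$ in total.

A disconnected graph without loops has two components of two vertices each. These graphs contribute $p_{12}p_{34}+p_{13}p_{24}+p_{14}p_{23}$, where $p_{ij}$ is the sum $\sum A_\sigma B_\sigma$ formed from $\phi_i$ and $\phi_j$ alone. The argument for \eqref{eq:diag}, applied to two factors, gives $|p_{ij}|\le(2t)!$ and $|p_{ij}-c_{ij}|\le4t^2(2t)!/d$. Replacing $p$ by $c$ thus changes each of the three products by at most $12t^2((2t)!)^2/d\le2t^2(4t)!/d$. Since $D\le d$, the total error is at most $(16t^2+1+6t^2)(4t)!/D$.
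\end{proof}

Let $q\ge2$ divide $d$. We embed $\UG(q)$ in $\UG(d)$ by $W\mapsto W\otimes I$, and write $UW$ for $U(W\otimes I)$. Theorem~\ref{thm:main} needs only $q=d$; smaller $q$ are used for Theorem~\ref{thm:union} and in Section~\ref{sec:comp}. From now on $(X_a)$ is an orthonormal basis of $\mathfrak u(q)$. Define the $m\times m$ matrices
\begin{equation}\label{eq:gram}
\Gamma_{ij}=\sum_a(X_af_i)(X_af_j),\qquad\Gamma_0=\E\,\Gamma .
\end{equation}

\begin{proposition}\label{prop:gram}
(a) If $q=d$, or if $H$ is a unitary $2$-group, then $\Gamma_0\succeq qI$.

(b) If $q\ge t$ and $D\ge2$, then $\E\|\Gamma-\Gamma_0\|^2\le400\,t^4(4t)!\,m^2q^2/\min(q,D)$.
\end{proposition}

\begin{proof}
(a) We must show that $\sum_a\|X_af\|_2^2\ge q$ for every $f\in\cF$ of norm $1$. For $q=d$ this follows from \eqref{eq:cas}. In general, the quadratic form $X\mapsto\|Xf\|_2^2$ on $\mathfrak u(d)$ vanishes on scalars and is invariant under conjugation by $H$. A unitary $2$-group acts irreducibly on traceless matrices. So the form equals $c\|X\|^2$ on $\mathfrak{su}(d)$, and $c(d^2-1)\ge2d$ by \eqref{eq:cas}. As $\|X_a\otimes I\|^2=d/q$, the sum is $c(q^2-1)d/q\ge2(q^2-1)/q\ge q$.

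(b) For complex functions put $\Gamma(f,g)=\sum_a(X_af)\overline{X_ag}$. A unitary change of basis preserves $\|\Gamma-\Gamma_0\|$. It is therefore enough to bound the variance of $\Gamma(f,g)$ for $f,g$ in the basis \eqref{eq:basis}. Write $\alpha_a=X_af$ and $\beta_a=X_ag$.

Since $\dim V_\mu\le d^{2\mu_+}$, we have $\alpha_a=f_{v,w_a}$ with $v$ fixed by $G$, $\|v\|\le1$ and $\|w_a\|=\|\alpha_a\|_2$. Here $w_a\in V_\mu$, so $w_a$ is traceless. Moreover
\begin{equation}\label{eq:two}
\sum_a\|\alpha_a\|_2^2\le4tq,\qquad\sum_a|\E\,\alpha_ah|^2\le4t^2\|h\|_2^2\quad(h\in L^2).
\end{equation}
For the first bound, apply \eqref{eq:cas} on $\UG(q)$ to $W\mapsto f(UW)$ and average over $U$. The second is dual to $\|\sum_ac_a\alpha_a\|_2\le2t\|c\|$, which follows from \eqref{eq:sup}. The same statements hold for the $\beta_a$.

Now apply Proposition~\ref{prop:wick}(b) to each term of $\E|\Gamma(f,g)|^2=\sum_{a,b}\E\,\alpha_a\overline{\beta_a}\,\overline{\alpha_b}\beta_b$. The first pairing sums to $|\E\Gamma(f,g)|^2$. The other two sum to
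\[
\sum_{a,b}\E(\alpha_a\overline{\alpha_b})\,\E(\overline{\beta_a}\beta_b)
\quad\text{and}\quad
\sum_{a,b}\E(\alpha_a\beta_b)\,\E(\overline{\beta_a}\,\overline{\alpha_b}).
\]
Each has modulus at most $16t^3q$, by Cauchy--Schwarz and \eqref{eq:two}. The errors sum to at most $23t^2(4t)!D^{-1}\bigl(\sum_a\|\alpha_a\|_2\|\beta_a\|_2\bigr)^2$. So the variance is at most
\[
32t^3q+368\,t^4(4t)!\,q^2/D\ \le\ 400\,t^4(4t)!\,q^2/\min(q,D).
\]
Summing over the $m^2$ pairs $(f,g)$ proves (b).
\end{proof}

An estimate at a random point is not enough, because the path to a zero could enter the exceptional set. The next lemma gives control on a whole ball.

\begin{lemma}\label{lem:ball}
Let $R\in\Hom_q(k)$ with $1\le k\le q$, and let $s\ge1$. Let $R^*(W)$ be the maximum of $|R|$ on the closed ball of radius $s/\sqrt q$ around $W\in\UG(q)$. Then $\|R^*\|_2\le e^{2k}s^{4k}\|R\|_2$.
\end{lemma}

\begin{proof}
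The ball consists of the points $We^X$ with $\|X\|\le s/\sqrt q$. Put
\[
R_j=\Bigl(\sum_{a_1,\dots,a_j}|X_{a_1}\cdots X_{a_j}R|^2\Bigr)^{1/2}.
\]
Then $|X^jR|\le\|X\|^jR_j$ pointwise. Each $X_a$ preserves $\Hom_q(k)$, so \eqref{eq:cas} gives $\|R_j\|_2\le(4kq)^{j/2}\|R\|_2$. By \eqref{eq:sup},
\[
\|X^{4k}R\|_\infty\le q^{2k}\bigl(2ks/\sqrt q\bigr)^{4k}\|R\|_2=(2ks)^{4k}\|R\|_2 .
\]
Taylor's formula for $\tau\mapsto R(We^{\tau X})$ now yields
\[
R^*(W)\le\sum_{j<4k}\frac{(s/\sqrt q)^j}{j!}R_j(W)+\frac{(2ks)^{4k}}{(4k)!}\|R\|_2 .
\]
Hence $\|R^*\|_2\le\sum_{j\le4k}\frac{(2ks)^j}{j!}\|R\|_2\le e^{2k}s^{4k}\|R\|_2$.
\end{proof}

\begin{proposition}\label{prop:zero}
Let $q\ge2t$ and $B\ge1$, and put $\varepsilon^{-1}=4e^{4t}(4B)^{8t}$. Let $F$ be any tuple of real functions in $\Hom_q(t)$, with Gram matrix $\Gamma$ as in \eqref{eq:gram}. Suppose that, for some constant matrix $\Gamma_0\succeq qI$,
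\[
\int_{\UG(q)}\|F\|^2\dd W\le B^2,\qquad\int_{\UG(q)}\|\Gamma-\Gamma_0\|^2\dd W\le(\varepsilon q)^2 .
\]
Then $F$ has a zero on $\UG(q)$. For a Haar random $W(0)$, with probability at least $1/2$ the solution of
\begin{equation}\label{eq:flow}
\dot W=-\sum_{i,j}\nabla f_i(W)\,\bigl(\Gamma(W)^{-1}\bigr)_{ij}\,\xi_j,\qquad\xi=F(W(0)),
\end{equation}
exists on $[0,1]$ and satisfies $F(W(1))=0$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:ball} with $k=2t$ and $s=4B$ to each entry of $\Gamma-\Gamma_0$. The maximum of $\|\Gamma-\Gamma_0\|$ on the ball of radius $4B/\sqrt q$ around $W(0)$ then has $L^2$ norm at most $q/4$. By Markov's inequality it exceeds $q/2$ with probability at most $1/4$. Also $\|\xi\|>2B$ with probability at most $1/4$.

Suppose neither event occurs. Then $\Gamma\succeq(q/2)I$ on the ball. The vector field in \eqref{eq:flow} is smooth there, and its squared length is $\xi^{\mathsf T}\Gamma^{-1}\xi\le8B^2/q$. This is less than the squared radius, so the solution stays in the ball up to time $1$. Along it $\frac{\mathrm d}{\mathrm d\tau}F(W(\tau))=-\xi$, and hence $F(W(1))=0$.
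\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $m\ge1$. Take $q=d$. For later use, we note that if $H$ is a unitary $2$-group, the argument works for any divisor $q\ge D_0$ of $d$. Put $B=2M$, take $\varepsilon$ as in Proposition~\ref{prop:zero}, and define
\begin{equation}\label{eq:P}
P(U)=\int_{\UG(q)}\Bigl(\frac{\|F(UW)\|^2}{B^2}+\frac{\|\Gamma(UW)-\Gamma_0\|^2}{(\varepsilon q)^2}\Bigr)\dd W\ \in\Hom_d(4t).
\end{equation}
Proposition~\ref{prop:gram}(b) and $m\le M^2$ give
\[
\E P\le\frac14+\frac{400\,t^4(4t)!\,M^4\cdot16\,e^{8t}(8M)^{16t}}{D_0}
=\frac14+\frac{6400}{2^{16}}\cdot\frac{t^4e^{8t}}{2^{16t}}\le\frac12,
\]
because $t^4\le2^{4t}$ and $e^8<2^{12}$. Choose $U_1$ with $P(U_1)\le1$. By Propositions~\ref{prop:gram}(a) and~\ref{prop:zero}, the map $W\mapsto F(U_1W)$ has a zero $W_0$. Then $U_0=U_1W_0$ is a common zero of $\cF$.

If $H$ is finite and $g,h$ are uniformly random, then $gU_0h$ is uniform on the set $GU_0H$. This set is a unitary $t$-design by Lemma~\ref{lem:orbit}.
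\end{proof}

For many orbits, the law of large numbers takes the place of the hypothesis on $D_t(G)$.

\begin{proof}[Proof of Theorem~\ref{thm:union}]
Take $G=H=\Cl_n$ and $q=2$. Then $\Gamma_0\succeq2I$ by Proposition~\ref{prop:gram}(a). There are four $X_a$, and $\|X_af\|_2\le2t$ for $f$ in \eqref{eq:basis}. So Proposition~\ref{prop:wick}(a) gives $\E\|\Gamma\|^2\le512\,t^4(4t)!\,m^2$. Put
\[
Q(U)=4t\,2^{4t}\Bigl(\int_{\UG(2)}\|\Gamma(UW)\|^2\dd W\Bigr)^{1/2},\qquad A^2=2^{8t+13}\,t^6(4t)!\,M^4 .
\]
Then $\E\|\Gamma\|^2\le\E Q^2\le A^2$ and $m\le A$. By \eqref{eq:gnw}, $A=2^{O(t^2)}$. By \eqref{eq:sup} on $\UG(2)$, the map $W\mapsto\Gamma(UW)$ is bounded by $Q(U)$ and is $Q(U)$-Lipschitz.

Let $K$ be an integer larger than $2^{14}A^8$, and draw $U_1,\dots,U_K$ independently from the Haar measure. For $W_1,\dots,W_K\in\UG(2)$, let $F_{\rm av}$ and $\Gamma_{\rm av}$ be the averages of $F$ and $\Gamma$ over the points $U_jW_j$. By Markov's inequality, with probability at least $1/4$ the following all hold at $W_1=\dots=W_K=I$:
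\begin{equation}\label{eq:sample}
\|F_{\rm av}\|^2\le\frac{4A}{K},\qquad\|\Gamma_{\rm av}-\Gamma_0\|^2\le\frac{4A^2}{K}\le\frac14,\qquad\frac1K\sum_jQ(U_j)^2\le4A^2 .
\end{equation}
Fix such a sample, and let $\xi$ be the initial value of $F_{\rm av}$. While every $W_j$ is within distance $1/(4A)$ of $I$, the matrix $\Gamma_{\rm av}$ changes by at most $1/2$, so $\Gamma_{\rm av}\succeq I$. Move all the points at once by
\[
\dot W_j=-\sum_i(\Gamma_{\rm av}^{-1}\xi)_i\,\nabla_{W_j}f_i(U_jW_j).
\]
The squared speed of $W_j$ is at most $Q(U_j)\|\xi\|^2\le8A^2/\sqrt K<1/(4A)^2$. So the flow exists up to time $1$. The derivative of $F_{\rm av}$ is $-\xi$, and hence $F_{\rm av}=0$ at time $1$.

By Lemma~\ref{lem:orbit}, the union of the $K$ resulting orbits is a $t$-design, provided they are distinct and of equal size. For $g,h\in\Cl_n$ with $h$ not scalar, the solutions of $gUh=U$ form at most one coset of the centralizer of $h$. This has dimension at most $(d-1)^2+1<d^2-4$. Almost surely, therefore, every point of every coset $U_j\UG(2)$ is stabilized only by the scalar pairs $(z,z^{-1})$. Almost surely no orbit meets two of these four-dimensional cosets. This proves the upper bound.

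For the lower bound let $r=\lfloor t/2\rfloor$, and suppose that $K$ orbits form a $t$-design. An invariant $f\in\Hom_d(r)$ that vanishes on them has $\E|f|^2=0$. Thus $K\ge\sum_{\mu_+\le r}(\dim V_\mu^G)^2$. Let $c_\mu$ be the multiplicity of $\rho_\mu$ in $V_{r,r}$. Then $\sum c_\mu^2=(2r)!$ and $\sum c_\mu\dim V_\mu^G=(\chi^r,\chi^r)_G$. Cauchy--Schwarz and \eqref{eq:gnw} give $K\ge2^{(r-1)(r-2)}/(2r)!$ for $r\ge1$.
\end{proof}

\section{Examples of groups satisfying the conditions of Theorem 1}

We now verify the hypothesis for the Clifford groups with $t=7$. The use of weights of diagonal Clifford gates is in the spirit of \cite{MG}.

\begin{proposition}\label{prop:cliff}
If $n\ge8$, then $D_7(\Cl_n)\ge2^n-1$.
\end{proposition}

\begin{proof}
Let $Y\ne0$ be an invariant subspace of $T_{a,b}$ with $1\le a+b\le7$. By complex conjugation we may assume $a\ge b$. Index the basis of $\mathbb C^d$ by $x\in\mathbb F_2^n$. The group $\Cl_n$ contains the permutation matrices of $\mathrm{GL}(n,2)$, which are products of controlled-NOT gates. So it contains the commuting matrices $S_u=\operatorname{diag}(i^{[u\cdot x]})$ for $u\in\mathbb F_2^n$, where $[u\cdot x]\in\{0,1\}$. On the basis tensor with labels $x_1,\dots,x_{a+b}$, the matrix $S_u$ acts by $i^{\varphi(u)}$, where
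\[
\varphi(u)=\sum_{j\le a}[u\cdot x_j]-\sum_{j>a}[u\cdot x_j]\pmod 4 .
\]
The space $Y$ is a sum of joint eigenspaces labelled by such functions $\varphi$, and $\mathrm{GL}(n,2)$ permutes the labels that occur.

Suppose some $\varphi\ne0$ occurs, and consider its space of periods $\{y:\varphi(\cdot+y)=\varphi\}$. This subspace is proper, since $\varphi(0)=0$. It is non-zero, since it contains every vector orthogonal to $x_1,\dots,x_{a+b}$. So it has at least $2^n-1$ images under $\mathrm{GL}(n,2)$. Then $\varphi$ has at least as many images, and $\dim Y\ge2^n-1$.

It remains to exclude the case where the kernel $N$ of the action on $Y$ contains every $S_u$. In that case $N$ contains the phase gates and the controlled-$Z$ gates $S_{e_j}S_{e_k}S_{e_j+e_k}^{-1}$. Being normal, it also contains
\[
\mathsf S_j(\mathsf H_j\mathsf S_j\mathsf H_j)\mathsf S_j=e^{i\pi/4}\mathsf H_j
\]
and its square $iI$. Thus $N$ agrees with $\Cl_n$ up to scalars, so $N$ is a unitary $3$-group. Since $iI$ acts by $i^{a-b}$, either $a=b\le3$, or $(a,b)$ is $(4,0)$ or $(5,1)$.

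If $a=b\le3$, every vector fixed by $N$ is fixed by $\UG(d)$. It is then a combination of the tensors $e_\sigma$, which are orthogonal to $T_{a,a}$. This contradicts $Y\ne0$.

A non-zero fixed vector in $V_{4,0}$ gives one in $V_{5,1}$, by tensoring with the identity. The latter is a non-zero $N$-homomorphism $V_{0,3}\to V_{2,1}$. On each of these two spaces, the commutants of $N$ and of $\UG(d)$ both have dimension $(\chi^3,\chi^3)_N=6$. So the irreducible $\UG(d)$-constituents stay irreducible under $N$. Their dimensions are
\[
V_{0,3}:\ \binom d3,\ \binom{d+2}3,\ \frac{d(d^2-1)}3;\qquad
V_{2,1}:\ d,\ \frac{d(d+1)(d-2)}2,\ \frac{d(d-1)(d+2)}2 .
\]
The two lists are disjoint for $d\ge8$, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seven}]
Take $G=H=\Cl_n$ and $t=7$. By \eqref{eq:gnw}, $M=2\cdot3\cdot5\cdot9\cdot17\cdot33=151470$. Since $28!<2^{98}$ and $16M<2^{85/4}$, we have
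\[
D_0=28!\,(16M)^{116}<2^{2563}.
\]
For $n\ge2600$, Proposition~\ref{prop:cliff} and Theorem~\ref{thm:main} give the $7$-design.

For the upper bound we recall the argument of \cite[Theorem 2]{BNZZ}. A finite $G\subset\UG(d)$ with $d\ge3$ is not a unitary $4$-group \cite{GT,BNRT}. By Lemma~\ref{lem:orbit}, there is then a real $G\times G$-invariant $h\ne0$ in $\Hom_d(4)$ with $\E h=0$. If $GUG$ were an $8$-design, we would have both $h(U)=0$ and $h(U)^2=\E h^2>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:proj}]
Take $G=\Cl_n$ and $H=\UG(1)\times\UG(d-1)$. Then
\[
(\chi^7,\chi^7)_H=\sum_{j=0}^7\binom7j^2j!=130922<151470 ,
\]
so Theorem~\ref{thm:main} applies with the same $D_0$. A polynomial of bidegree $(7,7)$ in the first column of $U$ is a right $H$-invariant element of $\Hom_d(7)$. By Lemma~\ref{lem:orbit}, the Clifford orbit of the first column of $U_0$ is a projective $7$-design.

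Conversely, consider the sum of $\langle\psi,P\psi\rangle^4$ over all Pauli strings $P$, as in \cite{ZKGG}. It is a Clifford invariant of bidegree $(4,4)$. It equals $d$ at $|0\cdots0\rangle$ and $3d/4$ at $2^{-1/2}(|0\rangle+e^{i\pi/4}|1\rangle)|0\cdots0\rangle$, so it is not constant. Subtracting its mean and squaring, as above, shows that no orbit is an $8$-design.
\end{proof}

\section{Computation}\label{sec:comp}

\subsection{The invariant polynomials}

For the Clifford group the equations can be written down directly. Let $R,R'$ run over the $0$--$1$ basis of the commutant from \cite{GNW}, with $t=7$. The functions
\[
p_{R,R'}(U)=\Tr\bigl(R^\dagger\,U^{\otimes7}R'\,(U^\dagger)^{\otimes7}\bigr)
\]
span the $\Cl_n\times\Cl_n$-invariants in $\Hom_d(7)$. So $\Cl_nU\Cl_n$ is a $7$-design exactly when $p_{R,R'}(U)=\E p_{R,R'}$ for all $R,R'$. The right-hand sides are rational, by the Weingarten expansion. The solutions thus form a real algebraic set defined over $\mathbb Q$. For $n\ge2600$ it is non-empty, so $U_0$ can be chosen with algebraic entries.

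\subsection{The approximation algorithm}

The bisection method of \cite{BNZZ} handles one equation. For our systems it is replaced by the following procedure.
\begin{enumerate}
\item Choose a basis $F$ of $\cF$. The flow \eqref{eq:flow} does not depend on this choice.
\item Draw $W(0)$ from the Haar measure on $\UG(d)$.
\item Follow \eqref{eq:flow}, with $q=d$, up to time $1$ and return $W(1)$. Start again if an eigenvalue of $\Gamma$, taken in an orthonormal basis of $\cF$, falls below $d/2$.
\end{enumerate}
For $q=d$ the function \eqref{eq:P} is constant and at most $1/2$, so Proposition~\ref{prop:zero} applies to $F$ itself. Under the hypothesis of Theorem~\ref{thm:main}, each attempt therefore ends at an exact zero with probability at least $1/2$. Numerical integration approximates this zero to any prescribed precision.

\subsection{Solutions with shallow circuits}

In this subsection only, we use \cite[Theorem 2]{DCM}. It gives, for each fixed $r$, a probability measure $\nu_r$ on ancilla-free $n$-qubit circuits of depth $O(\log n)$, with all-to-all connectivity, that integrates $\Hom_{2^n}(r)$ exactly.

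\begin{proposition}
In Theorem~\ref{thm:seven}, $U_0$ can be chosen to be an ancilla-free circuit of depth $O(\log n)$. For fixed $t$ and $n\ge t+6$, there are $K=2^{O(t^2)}$ such circuits $U_j$ for which the multiset of all $gU_jh$, with $g,h\in\Cl_n$ and $1\le j\le K$, is a unitary $t$-design.
\end{proposition}

\begin{proof}
In the proof of Theorem~\ref{thm:main} take $q=2^{2600}$. The polynomial \eqref{eq:P} has mean at most $1/2$ under $\nu_{28}$, so $U_1$ can be taken from that ensemble. The correction $W_0$ acts on a fixed number of qubits and adds bounded depth.

In the proof of Theorem~\ref{thm:union}, the left-hand sides in \eqref{eq:sample} lie in $\Hom_d(4t)$ as functions of each $U_j$. So the $U_j$ may be drawn from $\nu_{4t}$. Each correction $W_j$ is a single-qubit gate, and Lemma~\ref{lem:orbit} applies.
\end{proof}

\begin{remark}
Once these circuits are fixed, a sample from the design consists of a uniform index $j$ and two uniform Clifford elements. These can be drawn in polynomial time \cite{KS}, and there are no weights to evaluate. We do not claim that the fixed circuits can be found in polynomial time. The depth bound concerns the $U_j$, not the Clifford factors.
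\end{remark}

\section{Discussion}

Theorem~\ref{thm:seven} determines the maximal strength of a single orbit for $d\ge3$, but not the smallest dimension in which it is attained. The threshold $2600$ comes mostly from the bound $m\le M^2$ and the factor $s^{4k}$ in Lemma~\ref{lem:ball}, and we have not optimized it. It is far beyond the reach of numerical work, and we give no numerical example. It would be interesting to find the least $n$ for which $\Cl_nU_0\Cl_n$ can be a $7$-design, and to find $U_0$ in closed form.

For large $n$ we have $K(n,t)=1$ exactly when $t\le7$. The value of $K(n,8)$ and the constant in the exponent of Theorem~\ref{thm:union} remain open. One may also look for an orthogonal version of Theorem~\ref{thm:main}, which would concern spherical designs that are orbits of the real Clifford group.

\end{document}
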